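\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\ten}[1]{\boldsymbol{\mathcal{#1}}}
\newcommand{\X}{\ten{X}}
\newcommand{\Xh}{\widehat{\ten{X}}}
\newcommand{\Xo}{\ten{X}_{\rm opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathsf{opt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\title{The Oversampling Threshold for Structure-Preserving\\ Tensor Decompositions in the Tucker Format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Tucker decomposition is structure-preserving if its core is a subtensor of the data, so that sparsity, signs and integer counts survive compression. The known error bounds for such decompositions grow exponentially with the number of modes $d$. We determine when this growth is unavoidable. Suppose that $\ell$ indices are kept in each mode, and let $\alpha=r/(\ell-r+1)$. Every tensor has a structure-preserving approximation whose squared error is at most $1+\max\{\alpha,\alpha^d\}$ times that of the best approximation of multilinear rank $(r,\dots,r)$. For $d\ge3$, $\ell=\lfloor cr\rfloor$ and $r\to\infty$, this constant is optimal, even among decompositions with arbitrary factor matrices. Hence there is a threshold at twofold oversampling: $2r-1$ indices give the factor $2$ for every $d$, whereas $(2-\delta)r$ indices force a loss exponential in $d$ once $r$ is large. We also give a randomized algorithm that reaches the factor $1+\varepsilon$ with $\mathcal O((r/\varepsilon)\log(2/\varepsilon))$ indices per mode, which is optimal up to the logarithm. Its cost is linear in the number of nonzeros and polynomial in $d$.
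\end{abstract}

\section{Introduction}
Word counts, knowledge bases and communication logs are naturally stored as large sparse tensors. The Tucker format compresses such a tensor into a small core and one factor matrix per mode. The standard algorithms for this format, the HOSVD~\cite{DDV} and the sequentially truncated HOSVD (STHOSVD)~\cite{VVM}, have error within a factor $\sqrt d$ of the optimum for a tensor with $d$ modes. However, they produce dense cores and dense intermediate tensors, and these can be much larger than the sparse input.

Minster, Saibaba and Kilmer~\cite{MSK} addressed this by requiring the core to be a subtensor of the input. Their algorithm, SP-STHOSVD, was accurate in experiments, but its guarantee is much weaker than that of the HOSVD. When $\ell$ of the $I$ indices are kept in each mode, the bound contains the factor $(1+4\ell(I-\ell))^{d/2}$. Zhang, Fornace and Lindsey~\cite{ZFL} later removed the dependence on $I$, but their factor is at least $2^{d-1}$ for every amount of oversampling. This leaves a basic question: is an exponential loss the true price of preserving structure? We show that it is when $\ell$ is below $2r$ by a constant factor, and that it is not when $\ell\ge 2r-1$.

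\paragraph{Contributions and Contents}
Section~\ref{sec:back} fixes notation and states the results that we cite. In Section~\ref{sec:upper}, we prove that the squared error can be kept within the factor
\[
1+\max\{\alpha,\alpha^d\},\qquad \alpha=\frac{r}{\ell-r+1},
\]
of the best rank-$(r,\dots,r)$ error (Theorem~\ref{thm:upper}). In Section~\ref{sec:lower}, we prove matching lower bounds that hold for all index sets and all factor matrices (Theorem~\ref{thm:lower}). They give the exact optimal constant in the limit of large rank. They also show that a fixed oversampling parameter, as used in the experiments of~\cite{MSK}, cannot avoid exponential growth. In Section~\ref{sec:alg}, we give a $(1+\varepsilon)$-approximation algorithm for sparse tensors of any order, with a nearly optimal number of indices (Theorem~\ref{thm:alg}). We also show that every oversampling ratio above two admits an order-independent guarantee in polynomial time.

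\paragraph{Related Work}
The closest works are~\cite{MSK} and~\cite{ZFL}; the latter calls our problem the core interpolative decomposition. A different family of methods takes the factor matrices, rather than the core, from the data~\cite{CK,Sai,SWZ}. For dense cores, the factor $\sqrt d$ of the HOSVD is tight~\cite{FG}. For tensor trains, near-linear-time $(1+\varepsilon)$-approximations with enlarged ranks were given in~\cite{MWZ}.

Our tools for a single mode are adapted from the matrix literature. The ratio $1+r/(\ell-r+1)$ for column selection by volume sampling is due to Guruswami and Sinop~\cite{GS}, and the unbiasedness of volume sampling to Derezi\'nski and Warmuth~\cite{DW}. Our fast sampler combines the randomized barrier method of Dolbeault and Chkifa~\cite{DC}, which builds on~\cite{BSS}, with a control-variate correction of the kind used in~\cite{GNT}. Shrinking singular values is the device behind Frequent Directions~\cite{Lib}, and was applied to tensors in~\cite{BS}. The sketch follows~\cite{AKK,CEM,MWZ}. We prove the versions that we need. To our knowledge, the threshold, the lower bounds and the algorithmic guarantee for subtensor cores are new.

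\section{Background}\label{sec:back}

\subsection{Notation and preliminaries}
Let $\X\in\R^{I_1\times\dots\times I_d}$. We write $\mat X_{(j)}$ for its mode-$j$ unfolding and $\X\times_j\mat A$ for the mode-$j$ product, whose unfolding is $\mat A\mat X_{(j)}$. An unsubscripted norm is the Frobenius or Euclidean norm, $\|\cdot\|_2$ is the spectral norm, and $\preceq$ is the Loewner order. Kronecker products of positive semidefinite matrices are monotone in each factor. For $S\subseteq[n]=\{1,\dots,n\}$, the matrix $\mat P_S$ consists of the columns of the identity indexed by $S$.

\subsection{Best and structure-preserving approximations}
Let $\Xo$ be a best approximation of $\X$ among tensors whose $d$ unfoldings have rank at most $r$, and put $\opt=\|\X-\Xo\|$. If $\mat\Pi_j$ is the orthogonal projector onto the range of the mode-$j$ unfolding of $\Xo$, then $\|\X-\X\bigtimes_j\mat\Pi_j\|=\opt$.

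A \emph{structure-preserving approximation of size $\ell$} is a tensor
\begin{equation}\label{eq:sp}
\Xh=\X(S_1,\dots,S_d)\bigtimes_{j=1}^d\mat A_j,\qquad S_j\subseteq[I_j],\quad |S_j|\le\ell,
\end{equation}
where $\X(S_1,\dots,S_d)$ is the subtensor on $S_1\times\dots\times S_d$ and the matrices $\mat A_j$ are arbitrary. We say that a square matrix $\mat B_j$ is \emph{supported on $S_j$} if its other columns vanish. In that case $\X\bigtimes_j\mat B_j$ has the form~\eqref{eq:sp}, with $\mat A_j=\mat B_j\mat P_{S_j}$.

For $\ell\ge r$, let $\kappa_d(r,\ell)$ be the smallest constant such that every $d$-mode tensor, of any size, satisfies
\[
\inf_{\Xh\text{ of the form }\eqref{eq:sp}}\|\X-\Xh\|^2\le\kappa_d(r,\ell)\,\opt^2 .
\]
For matrices the factors can absorb any nonsingular core, so the case of interest is $d\ge3$.

\subsection{Probabilistic and algebraic tools}
The lower bounds use four standard facts.
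\begin{enumerate}
\item[(F1)] An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/(2L^2)}$~\cite{DS}.
\item[(F2)] Let $z$ be a centered Gaussian vector with covariance $\mat C\ne\mat0$. For every $y$ and $\eta\in(0,1)$, the probability that $\|z-y\|^2\le(1-\eta)\tr\mat C$ is at most $\exp(-\eta^2\tr\mat C/(4\|\mat C\|_2))$. This combines Anderson's inequality~\cite{And} with~\cite[Lemma 1]{LM}.
\item[(F3)] Any $m\ge1$ real polynomials of degree at most $d$ in $P\ge2$ variables have at most $(50dm)^P$ sign patterns in $\{-,0,+\}^m$~\cite[Theorem 6.2.1]{Mat}.
\item[(F4)] An $n\times r$ standard Gaussian matrix $\mat H$, $n\ge r$, has smallest singular value at least $\sqrt n-2\sqrt r$ with probability at least $1-e^{-r/2}$~\cite{DS}. If $r\to\infty$ and $n/r\to c>1$, the expected eigenvalue distribution of $\mat H^\top\mat H/r$ converges weakly to a Marchenko--Pastur law $\mu_c$, and $\int x^{-1}\,d\mu_c=1/(c-1)$~\cite{MP}.
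\end{enumerate}

\section{Decompositions by volume sampling}\label{sec:upper}
The bounds in~\cite{MSK,ZFL} lose a factor in every mode because they apply the triangle inequality to oblique projections. We instead use random oblique projections whose mean is an orthogonal projector, so that the cross terms vanish.

\subsection{Algorithm for one mode}
Let $\mat\Pi=\mat Q\mat Q^\top$ be an orthogonal projector on $\R^n$, where $\mat Q$ has orthonormal columns $q_1,\dots,q_r$. Let $\mat N\succeq\mat 0$ satisfy $\mat\Pi\mat N=\mat 0$. Write $\mat N=\mat F\mat F^\top$, where $\mat F$ has orthogonal columns $f_1,\dots,f_s$ with squared norms $\nu_i>0$. Let $e_p$ denote the $p$th elementary symmetric polynomial in $\nu_1,\dots,\nu_s$.

Given $\ell\ge r$, put $p=\min\{\ell-r,s\}$. For $J\subseteq[s]$ with $|J|=p$, let $\mat V_J=[\mat Q\ \ \mat F_J]$. Draw $J$ together with a set $S\subseteq[n]$ of size $r+p$, with probability $\det(\mat P_S^\top\mat V_J)^2/e_p$. These probabilities sum to one by the Cauchy--Binet formula. Define
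\begin{equation}\label{eq:B}
\overline{\mat B}=\E\big[\mat V_J(\mat P_S^\top\mat V_J)^{-1}\mat P_S^\top\,\big|\,S\big],\qquad \mat B=\mat\Pi\overline{\mat B}.
\end{equation}
Both matrices are supported on $S$. Since $\overline{\mat B}$ is an average of interpolation operators, $\overline{\mat B}\mat\Pi=\mat B\mat\Pi=\mat\Pi$ and $\mat P_S^\top\overline{\mat B}=\mat P_S^\top$.

\begin{lemma}\label{lem:vol}
Let $\alpha=r/(\ell-r+1)$. Then $\E\mat B=\mat\Pi$ and $\E\tr(\mat B\mat N\mat B^\top)\le\alpha\tr\mat N$. If $\alpha\le1$, then also $\E\tr(\overline{\mat B}\mat N\overline{\mat B}^\top)\le\tr\mat N$.
\end{lemma}
\begin{proof}
Write $\overline{\mat B}y=\mat Q\beta(y)+\mat F\gamma(y)$ and $w(S)=\sum_J\det(\mat P_S^\top\mat V_J)^2$, so that $S$ has probability $w(S)/e_p$. Let $\mat V_J^{a,y}$ be $\mat V_J$ with $q_a$ replaced by $y$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
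w(S)\,\beta_a(y)=\sum_J\det(\mat P_S^\top\mat V_J)\det(\mat P_S^\top\mat V_J^{a,y}).
\end{equation}
The right side vanishes when $w(S)=0$. By Cauchy--Binet and the orthogonality of the columns of $\mat V_J$, its sum over all $S$ is $\sum_J\det(\mat V_J^\top\mat V_J^{a,y})=e_p\,q_a^\top y$. Hence $\E\mat B=\mat\Pi$.

Now fix $a$, and fix $S$ with $w(S)>0$. All determinants in~\eqref{eq:cramer} share the $r-1$ independent columns $\mat P_S^\top q_b$, $b\ne a$. Pass to the quotient by their span, which has dimension $p+1$, using coordinates that preserve these determinants. Let $g$ and $h_i$ be the images of $q_a$ and $f_i$, and let $\mat K=\sum_ih_ih_i^\top$. Comparing $\det(\mat K+gy^\top)=\det\mat K+y^\top\adj(\mat K)g$ with its Cauchy--Binet expansion gives
\[
w(S)=g^\top\adj(\mat K)g,\qquad w(S)\beta_a(f_i)=g^\top\adj(\mat K)h_i.
\]
It follows that $\sum_i\beta_a(f_i)^2=\det(\mat K)/w(S)$. Let $\mat Q_{-a}$ be $\mat Q$ without $q_a$. Then
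\[
\det\mat K=\sum_{|J'|=p+1}\det\big(\mat P_S^\top[\mat Q_{-a}\ \ \mat F_{J'}]\big)^2,
\]
and the sum of the right side over all $S$ is $e_{p+1}$. Therefore
\begin{equation}\label{eq:var}
\E\tr(\mat B\mat N\mat B^\top)=\E\sum_{a,i}\beta_a(f_i)^2\le r\,e_{p+1}/e_p.
\end{equation}
If $p=s$, this is zero. Otherwise $p=\ell-r$, and $(p+1)e_{p+1}\le e_1e_p$ gives the bound $\alpha\tr\mat N$.

For the last claim, let $\mat L$ be a $p\times(r+p)$ matrix with kernel $\operatorname{range}(\mat P_S^\top\mat Q)$, and let $\mat H=\mat L\mat P_S^\top\mat F$. Given $S$, the set $J$ has probability proportional to $\det(\mat H_J)^2$. The average of the basic solutions of a linear system with these weights is its minimum-norm solution (Jacobi's formula, see~\cite{BT}). Thus
\begin{equation}\label{eq:gamma}
\gamma(y)=\mat H^\top(\mat H\mat H^\top)^{-1}\mat L\mat P_S^\top y.
\end{equation}
So $\mat C=[\gamma(f_1)\ \cdots\ \gamma(f_s)]$ is an orthogonal projector. By~\eqref{eq:B}, its $i$th diagonal entry is $\Pr(i\in J\mid S)$. Since $J$ has probability $\prod_{i\in J}\nu_i/e_p$,
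\[
\E\|\mat F\mat C\|^2=\sum_i\nu_i\Pr(i\in J)=e_1-(p+1)e_{p+1}/e_p.
\]
Adding~\eqref{eq:var} gives $\E\tr(\overline{\mat B}\mat N\overline{\mat B}^\top)\le e_1-(p+1-r)e_{p+1}/e_p$. If $\alpha\le1$, then either $p+1\ge r$ or $e_{p+1}=0$, and the claim follows.
\end{proof}

\subsection{Error Analysis}
\begin{theorem}[Upper bound]\label{thm:upper}
Let $\mat\Pi_1,\dots,\mat\Pi_d$ be orthogonal projectors of rank at most $r$, and let $\X_\emptyset=\X\bigtimes_j\mat\Pi_j$. Let $\ell\ge r$ and $\alpha=r/(\ell-r+1)$.
\begin{enumerate}
\item[(i)] There is a structure-preserving approximation of size $\ell$, with multilinear rank at most $(r,\dots,r)$, such that
\[
\|\X-\Xh\|^2\le\big(1+\max\{\alpha,\alpha^d\}\big)\|\X-\X_\emptyset\|^2 .
\]
In particular, $\kappa_d(r,\ell)\le1+\max\{\alpha,\alpha^d\}$.
\item[(ii)] If $\ell\ge2r-1$, there is a structure-preserving approximation of size $\ell$ with $\mat P_{S_j}^\top\mat A_j=\mat I$ for all $j$ and $\|\X-\Xh\|\le2\|\X-\X_\emptyset\|$.
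\end{enumerate}
\end{theorem}
\begin{proof}
If some $\mat\Pi_j$ is zero, take $S_j=\emptyset$ and $\Xh=0$. Otherwise Lemma~\ref{lem:vol} applies in every mode, since $\alpha$ increases with $r$.

(i) Let $\mat D_j=\mat\Pi_j+\sqrt\alpha\,(\mat I-\mat\Pi_j)$. We choose $\mat B_1,\dots,\mat B_d$ in turn and track
\[
\Phi_j=\Big\|\X\bigtimes_{i\le j}\mat B_i\bigtimes_{i>j}\mat D_i-\X_\emptyset\Big\|^2.
\]
For $J\subseteq[d]$, let $\X_J$ be obtained from $\X$ by applying $\mat I-\mat\Pi_j$ in the modes $j\in J$ and $\mat\Pi_j$ in the others. These tensors are mutually orthogonal and sum to $\X$. Hence
\[
\Phi_0=\sum_{J\ne\emptyset}\alpha^{|J|}\|\X_J\|^2\le\max\{\alpha,\alpha^d\}\|\X-\X_\emptyset\|^2 .
\]
At step $j$, define
\[
\ten Z=\X\bigtimes_{i<j}\mat B_i\bigtimes_{i>j}\mat D_i,\qquad
\mat N=(\mat I-\mat\Pi_j)\mat Z_{(j)}\mat Z_{(j)}^\top(\mat I-\mat\Pi_j),\qquad
\ten U=\ten Z\times_j\mat\Pi_j-\X_\emptyset.
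\]
Since $\ten U=\ten U\times_j\mat\Pi_j$, we have $\Phi_{j-1}=\|\ten U\|^2+\alpha\tr\mat N$. Draw $\mat B_j$ by~\eqref{eq:B} for $\mat\Pi_j$ and $\mat N$. Then
\[
\ten Z\times_j\mat B_j-\X_\emptyset=\ten U+\ten Z\times_j\mat B_j(\mat I-\mat\Pi_j),
\]
and the last term has mean zero. Conditionally on the earlier steps, Lemma~\ref{lem:vol} gives
\[
\E\Phi_j=\|\ten U\|^2+\E\tr(\mat B_j\mat N\mat B_j^\top)\le\Phi_{j-1}.
\]
The tensor $\Xh=\X\bigtimes_j\mat B_j$ is fixed by every $\mat\Pi_j$, so $\|\X-\Xh\|^2=\|\X-\X_\emptyset\|^2+\Phi_d$. The bound therefore holds in expectation, and hence for some outcome.

(ii) Repeat the argument with $\mat D_j=\mat I$, and with $\overline{\mat B}_j$ in place of $\mat B_j$. The cross term still has mean zero, because $\ten U=\ten U\times_j\mat\Pi_j$ and $\E\,\mat\Pi_j\overline{\mat B}_j(\mat I-\mat\Pi_j)=\mat0$. Thus $\E\Phi_j\le\|\ten U\|^2+\tr\mat N=\Phi_{j-1}$. Some outcome has $\|\Xh-\X_\emptyset\|\le\|\X-\X_\emptyset\|$, and the triangle inequality finishes the proof.
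\end{proof}

Three observations follow. First, $\ell=2r-1$ gives error at most $\sqrt2\,\opt$ for all $d$ and all mode sizes, and $\ell=r-1+\lceil r/\varepsilon\rceil$ gives squared error at most $(1+\varepsilon)\opt^2$ for $\varepsilon\le1$. Second, part (ii) retains a further feature of SP-STHOSVD: each factor contains an identity matrix, so $\Xh$ agrees with $\X$ on the core. Third, with different $r_j$ and $\ell_j$ in each mode, the proof of (i) gives the constant $1+\max_{J\ne\emptyset}\prod_{j\in J}\alpha_j$.

\section{Lower bounds}\label{sec:lower}
We now show that the term $\alpha^d$ belongs to the problem and not to the method.

\begin{theorem}[Lower bounds]\label{thm:lower}
\mbox{}
\begin{enumerate}
\item[(i)] For every $c>1$ and $d\ge3$,
\[
\lim_{r\to\infty}\kappa_d(r,\lfloor cr\rfloor)=1+\max\Big\{\frac1{c-1},\frac1{(c-1)^d}\Big\}.
\]
\item[(ii)] If $1<c<2$ and $1<\theta<1/(c-1)$, there is an $r_0$ such that $\kappa_d(r,\lfloor cr\rfloor)\ge\theta^d$ for all $r\ge r_0$ and all $d\ge3$.
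\item[(iii)] Let $p\ge0$, let $r$ be a multiple of $2p+2$, and let $\alpha=r/(p+1)$. Then $\kappa_d(r,r+p)\ge\frac14(\alpha/4)^d$ for all sufficiently large $d$.
\end{enumerate}
\end{theorem}

The difficulty is that the factor matrices may depend on all of $\X$ and may be arbitrarily ill-conditioned. The next lemma shows that they have too few parameters to cancel the uncertainty left by the core.

\subsection{Arbitrary factor matrices}
\begin{lemma}\label{lem:count}
Let $\X$ be a Gaussian random tensor with $d\ge3$ modes of size at most $n$, and let $\eta\in(0,1)$. Suppose that, for every $S=(S_1,\dots,S_d)$ with $|S_j|=\min\{\ell,I_j\}$, the conditional covariance of $\X$ given $\X(S)$ dominates a matrix $\mat C_S\succeq\mat0$ with
\[
\tr\mat C_S\ge T>0,\qquad \tr\mat C_S\ge\rho\|\mat C_S\|_2.
\]
Then every structure-preserving approximation of size $\ell$ has squared error at least $(1-\eta)T$, except with probability
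\[
\exp\big(C_0\,d^2n\ell\log(2n/\eta)-\eta^2\rho/64\big),
\]
where $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
Smaller index sets are covered by adding zero columns to the factors. Fix $S$, condition on $\X(S)$, and put $T_S=\tr\mat C_S$. Regard $\X$ as a vector in $\R^M$, where $M\le n^d$. It has the distribution of $z+z'$, where $z$ is centered Gaussian with covariance $\mat C_S$ and $z'$ is independent of $z$. Condition on $z'$ as well. The possible values of $\Xh-z'$ then form the image $\mathcal Y$ of a fixed polynomial map $\varphi$ of degree at most $d$ in $P=dn\ell$ variables.

Let $h=\eta\sqrt{T_S}/(4\sqrt M)$. Consider the polynomials $\varphi_i-th$, for $i\in[M]$ and integers $t$ with $|th|\le3\sqrt{T_S}$. There are at most $25M^{3/2}/\eta$ of them. Two points of $\mathcal Y$ of norm at most $3\sqrt{T_S}$ with the same sign pattern differ by at most $h$ in each coordinate. By (F3), this part of $\mathcal Y$ has a net of radius $\eta\sqrt{T_S}/4$ with at most $(1250\,dM^{3/2}/\eta)^P$ points.

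By (F1), $\|z\|\le2\sqrt{T_S}$ except with probability $e^{-\rho/2}$. Suppose this holds and $\|z-y\|^2\le(1-\eta)T_S$ for some $y\in\mathcal Y$. Then $\|y\|\le3\sqrt{T_S}$, so some net point is within $(1-\eta/4)\sqrt{T_S}$ of $z$. By (F2), this has probability at most $e^{-\eta^2\rho/64}$ for each net point. A union bound over the net and over the at most $2^{dn}$ choices of $S$ completes the proof.
\end{proof}

\subsection{Proportional oversampling}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(i) and (ii)]
Let $\ell=\lfloor cr\rfloor$ and $a=1/(c-1)$, and fix $\eta\in(0,1)$. By (F4) and monotone convergence, there is a $\xi\in(0,1]$ with $\int(x+\xi)^{-1}d\mu_c>(1-\eta)a$. Choose an integer $K\ge\max\{4,(c+1)/\eta\}$ with $(\sqrt K-2)^2\ge(1-\eta)K$, and put $n=Kr$.

\emph{Step 1: a subspace with no good index set.} Let $\mat H$ be an $n\times r$ standard Gaussian matrix. For a set $S$ of size $\ell$, let $x_1,\dots,x_r$ be the eigenvalues of $\mat H^\top\mat P_S\mat P_S^\top\mat H/r$, and put $F_S=r^{-1}\sum_i(x_i+\xi)^{-1}$. The function $s\mapsto(s^2+\xi)^{-1}$ is $\xi^{-3/2}$-Lipschitz, and the vector of singular values is $1$-Lipschitz in the Frobenius norm. So $F_S$ is a $(\xi^{-3/2}/r)$-Lipschitz function of $\mat H$. By (F1) and (F4), the event $F_S<(1-\eta)a$ has probability $e^{-\Omega(r^2)}$, while there are at most $2^{Kr}$ sets $S$.

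For large $r$ we can therefore fix $\mat H$ such that $F_S\ge(1-\eta)a$ for every $S$ and $\mat H^\top\mat H\succeq(1-\eta)Kr\,\mat I$. Let $\mat Q=\mat H(\mat H^\top\mat H)^{-1/2}$. For each $S$, the ordered eigenvalues of $\mat Q^\top\mat P_S\mat P_S^\top\mat Q$ are at most $1/\gamma_i$, where $\gamma_i=(1-\eta)K/(x_i+\xi)$. These numbers satisfy
\begin{equation}\label{eq:gam}
0<\gamma_i\le K/\xi,\qquad \frac1r\sum_i\gamma_i\ge(1-\eta)^2aK .
\end{equation}

\emph{Step 2: the tensor.} Fix $t\in\{1,d\}$. Let $\mat Q_j=\mat Q$ for $j\le t$ and $\mat Q_j=\mat I_r$ for $j>t$. Define
\[
\X=\sigma\,\ten G\bigtimes_j\mat Q_j+\ten E,\qquad\sigma^{-2}=\eta(\xi/K)^t,
\]
where $\ten G$ and $\ten E$ are independent standard Gaussian tensors. The tensor $\X$ has $M=K^tr^d$ entries. With probability tending to one as $r\to\infty$, uniformly in $d$, we have $\opt^2\le\|\ten E\|^2\le(1+\eta)M$.

\emph{Step 3: the conditional covariance.} Fix $S_1,\dots,S_d$ as in Lemma~\ref{lem:count}, and let $\mat\Lambda=\bigotimes_j\mat Q_j^\top\mat P_{S_j}\mat P_{S_j}^\top\mat Q_j$. The core has $M_S\le cM/K$ entries. Given the core, $\sigma\ten G$ has covariance $(\sigma^{-2}\mat I+\mat\Lambda)^{-1}$. Let $\mat U$ consist of the rows of $\bigotimes_j\mat Q_j$ outside the core. The entries outside the core have conditional covariance
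\[
\mat I+\mat U(\sigma^{-2}\mat I+\mat\Lambda)^{-1}\mat U^\top,\qquad\text{where }\mat U^\top\mat U=\mat I-\mat\Lambda.
\]
This matrix has the eigenvalue $(1+\sigma^{-2})/(\sigma^{-2}+\lambda)$ for each of the $r^d$ eigenvalues $\lambda$ of $\mat\Lambda$. Its other $M-M_S-r^d\ge(1-\eta)M$ eigenvalues equal one.

Each $\lambda$ is at most $1/\Gamma$, where $\Gamma$ is the corresponding product of $t$ numbers $\gamma_i$, one from each of the first $t$ modes. Since $\sigma^{-2}\le\eta/\Gamma$, the associated eigenvalue is at least $(1-\eta)\Gamma$. Lower it to that value, and call the resulting matrix $\mat C_S$. By~\eqref{eq:gam},
\[
\tr\mat C_S\ge T:=(1-\eta)M\big(1+((1-\eta)^2a)^t\big),\qquad\|\mat C_S\|_2\le(K/\xi)^t.
\]
We may therefore take $\rho=(1-\eta)(\xi r)^d$.

\emph{Step 4: conclusion.} We have $d^2n\ell\log(2n/\eta)=\mathcal O(d^2r^2\log r)$. This is $o(\rho)$ as $r\to\infty$, uniformly in $d\ge3$. By Lemma~\ref{lem:count}, there is an $r_0$, depending only on $c$ and $\eta$, such that
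\[
\kappa_d(r,\ell)\ge\frac{(1-\eta)^2}{1+\eta}\big(1+((1-\eta)^2a)^t\big)\qquad(r\ge r_0,\ d\ge3).
\]
Letting $\eta\to0$ and using Theorem~\ref{thm:upper} proves (i). For (ii), take $t=d$ and choose $\eta$ with $(1-\eta)^4a/(1+\eta)\ge\theta$.
\end{proof}

\subsection{Fixed oversampling}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Let $m=2p+2$ and $s=r/m$. In each mode take $n=r+m$ indices, split into $m$ blocks of size $s+1$. Let $u_1,\dots,u_m$ be the normalized indicator vectors of the blocks. Let $\mat U$ have these columns, and let $\mat Q$ be an orthonormal basis of their orthogonal complement, which has dimension $r$. Define
\[
\X=\sigma\,\ten G\bigtimes_j\mat Q+\ten E\bigtimes_j\mat U,\qquad\sigma^2=(p+2)s^d,
\]
with $\ten G$ and $\ten E$ independent standard Gaussian tensors. With probability at least $1/2$, we have $\opt^2\le\|\ten E\|^2\le2m^d$.

Write $\X=\mat M\omega$ with $\omega=(\ten G,\ten E)$. Suppose that $\omega_1,\omega_2,\dots$ are orthogonal and that every $\mat M\omega_i$ vanishes on the core. The components of $\omega$ along these vectors are independent of the core. So the conditional covariance dominates $\sum_i\mat M\omega_i(\mat M\omega_i)^\top/\|\omega_i\|^2$. Each $S_j$ omits $p+2$ indices, and there are two cases.

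Suppose first that some $S_j$ omits two indices of one block. The difference of the two coordinate vectors lies in the range of $\mat Q$. Its tensor product with any vectors from that range in the other modes vanishes on the core. So we may take $\mat C_S$ to be $\sigma^2$ times a projector of rank $r^{d-1}\ge(p+2)^{d-1}$.

Otherwise, in every mode there are $p+2$ blocks that miss exactly one index. If block $b$ misses the index with coordinate vector $e$, put $v_b=u_b-\sqrt{s+1}\,e$. Then $v_b$ lies in the range of $\mat Q$, has squared norm $s$, and agrees with $u_b$ on $S_j$. For each of the $(p+2)^d$ choices of one such block per mode, the tensor
\[
u_{b_1}\otimes\dots\otimes u_{b_d}-v_{b_1}\otimes\dots\otimes v_{b_d}
\]
vanishes on the core. These tensors are mutually orthogonal and have squared norm $1+s^d$. Their preimages under $\mat M$ are mutually orthogonal and have squared norm $1+s^d/\sigma^2\le3/2$. So we may take $\mat C_S$ to be $\frac23s^d$ times a projector of rank $(p+2)^d$.

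In both cases Lemma~\ref{lem:count} applies with $T=\frac23((p+2)s)^d$ and $\rho=2^{d-1}$. Take $\eta=1/4$. For large $d$ the failure probability is below $1/2$, so
\[
\kappa_d(r,r+p)\ge\frac{((p+2)s)^d}{4m^d}\ge\frac14\Big(\frac s2\Big)^d=\frac14\Big(\frac\alpha4\Big)^d.\qedhere
\]
\end{proof}

\section{A randomized algorithm for sparse tensors}\label{sec:alg}
Theorem~\ref{thm:upper} is strongest for the optimal subspaces, which are not known in advance. We must also avoid forming dense tensors. A natural plan is to find subspaces of dimension about $r/\varepsilon$ and then oversample by a further factor $1/\varepsilon$, but this needs about $r/\varepsilon^2$ indices. We avoid the second factor by shrinking each mode repeatedly, at a rate proportional to the error already incurred in that mode. A mode then ends with either a small rank or an affordable sampling error.

\subsection{Algorithm}
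We need two subroutines. The first is a fast substitute for~\eqref{eq:B} that does not read the tensor.

\begin{lemma}\label{lem:sample}
Let $\mat\Pi=\mat Q\mat Q^\top$ be an orthogonal projector of rank $k$ on $\R^n$, and let $t\ge1$ be an integer. From $\mat Q$, in $\mathcal O(nk^3+nk^2t)$ operations, one can draw a matrix $\mat B=\mathrm{Sample}(\mat\Pi,t)$, supported on at most $4k+t$ columns, with
\[
\E\mat B=\mat\Pi,\qquad \E\mat B^\top\mat B\preceq\mat\Pi+\frac{5k}{t}(\mat I-\mat\Pi).
\]
\end{lemma}
\begin{proof}
For $k=0$ take $\mat B=\mat0$. Otherwise let $q_i^\top$ now denote the rows of $\mat Q$. We maintain a nonnegative diagonal matrix $\mat W$ and a number $b$ such that $\mat G=\mat Q^\top\mat W\mat Q\succ b\mat I$ and $\tr(\mat G-b\mat I)^{-1}=k$. Start with $\mat W=\mat0$ and $b=-1$. In one step, put $\Delta=1/(2k)$ and
\[
\mat Y=(\mat G-b\mat I)^{-1},\qquad\mat Y'=(\mat G-(b+\Delta)\mat I)^{-1},\qquad
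L_i=\frac{q_i^\top\mat Y'^2q_i}{\tr\mat Y'-\tr\mat Y}-q_i^\top\mat Y'q_i.
\]
Here $\mat Y'\succ\mat 0$ because $\|\mat Y\|_2\le k$. Let $\tau=\tr\mat Y\mat Y'$. From $\mat Y'-\mat Y=\Delta\mat Y\mat Y'$ and the Cauchy--Schwarz inequality $\tau^2\le\tr\mat Y\cdot\tr\mat Y\mat Y'^2$, we obtain
\[
\sum_iL_i=\frac1\Delta+\frac{\tr\mat Y\mat Y'^2}{\tau}-k-\Delta\tau\ge\frac1\Delta-k=k.
\]
Choose $i$ with probability proportional to $\max\{L_i,0\}$, add $1/L_i$ to $W_{ii}$, and increase $b$ by $\Delta$. The Sherman--Morrison formula shows that the invariant is preserved. Each diagonal entry grows by at most $1/k$ in expectation. After $4k$ steps, $\mat G\succeq\mat I$ and $\E\mat W\preceq4\mat I$.

Let $\mat B_1=\mat Q\mat G^{-1}\mat Q^\top\mat W$, so that $\mat B_1\mat\Pi=\mat\Pi$. For a vector $x$, put $y=(\mat I-\mat\Pi)x$. Then
\[
\|(\mat I-\mat B_1)x\|^2=\|y\|^2+\|\mat B_1y\|^2\le\|y\|^2+y^\top\mat Wy,
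\]
which has mean at most $5\|y\|^2$.

Next draw $t$ independent indices with probabilities $\pi_i=\|q_i\|^2/k$. Let $\mat B_2$ be the average of the matrices $\mat Qq_i\mat P_{\{i\}}^\top/\pi_i$ over these indices. Then $\E\mat B_2=\mat\Pi$, and $\E\|(\mat B_2-\mat\Pi)v\|^2\le(k/t)\|v\|^2$ for every $v$. Set $\mat B=\mat B_1+\mat B_2(\mat I-\mat B_1)$. We have $\mat B-\mat\Pi=(\mat B_2-\mat\Pi)(\mat I-\mat B_1)$, and both claims follow. Only the nonzero columns of these matrices need to be computed, which gives the stated cost.
\end{proof}

The second subroutine is a sketch of Kronecker products. A CountSketch matrix with $m$ rows has one nonzero entry per column, with independent uniform row positions and signs. Given independent CountSketch matrices $\mat C_1,\dots,\mat C_{d-1}$, define a linear map $\mat\Omega$ by
\begin{equation}\label{eq:omega}
\mat\Omega(u_1\otimes\dots\otimes u_{d-1})=y_{d-1},\qquad y_0=1,\quad y_i=\mat C_i(y_{i-1}\otimes u_i).
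\end{equation}

\begin{lemma}\label{lem:sketch}
Let $m\ge2d$, $q\ge1$ and $\delta>0$. For a fixed matrix $\mat Z$, put $\mat K=\mat Z\mat Z^\top$ and $\widetilde{\mat K}=\mat Z\mat\Omega^\top\mat\Omega\mat Z^\top$. With probability at least $1-100dq^2/(m\delta^2)$,
\begin{equation}\label{eq:pcp}
|\tr\mat\Theta(\widetilde{\mat K}-\mat K)|\le\delta\tr\mat\Theta\mat K\quad\text{whenever }\mat0\preceq\mat\Theta\preceq\mat I\text{ and }\rank(\mat I-\mat\Theta)\le q.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mat C$ be a CountSketch matrix, and split a vector $x$ into blocks $x_a$, one per column of $\mat C$. The variable $\|(\mat C\otimes\mat I)x\|^2$ has mean $\|x\|^2$ and variance $\frac4m\sum_{a<b}\langle x_a,x_b\rangle^2\le\frac2m\|x\|^4$. The map $\mat\Omega$ is a product of $d-1$ independent maps of this form. So, for a unit vector $x$, the variable $\|\mat\Omega x\|^2$ has mean one and variance at most $(1+2/m)^d-1\le\omega^2:=4d/m$. By polarization, $\E(\langle\mat\Omega x,\mat\Omega y\rangle-\langle x,y\rangle)^2\le\omega^2$ for unit vectors $x$ and $y$.

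Let $\mat Z=\mat U\mat\Sigma\mat V^\top$ be a compact SVD, and let $\mat\Xi=\mat V^\top\mat\Omega^\top\mat\Omega\mat V-\mat I$. Each entry of $\mat\Xi$ has second moment at most $\omega^2$. Partition the indices into the first $q$ and the rest, and put $\tau=\|\mat\Sigma_2\|^2$. Every admissible $\mat\Theta$ satisfies
\[
\tau\le\tr\mat\Theta\mat K,\qquad\|\mat\Theta^{1/2}\mat U_1\mat\Sigma_1\|^2\le\tr\mat\Theta\mat K,\qquad\|\mat I-\mat\Theta\|\le\sqrt q.
\]
Expand $\widetilde{\mat K}-\mat K=\mat U\mat\Sigma\mat\Xi\mat\Sigma\mat U^\top$ by blocks, writing $\mat\Theta=\mat I-(\mat I-\mat\Theta)$ in the last block. Cauchy--Schwarz gives $|\tr\mat\Theta(\widetilde{\mat K}-\mat K)|\le Y\tr\mat\Theta\mat K$, where
\[
Y=\|\mat\Xi_{11}\|+\frac{2\|\mat\Sigma_2\mat\Xi_{21}\|}{\sqrt\tau}+\frac{|\tr\mat\Sigma_2\mat\Xi_{22}\mat\Sigma_2|+\sqrt q\,\|\mat\Sigma_2\mat\Xi_{22}\mat\Sigma_2\|}{\tau}.
\]
Only the first term is present if $\tau=0$. By Minkowski's inequality, $(\E Y^2)^{1/2}\le(q+2\sqrt q+1+\sqrt q)\omega\le5q\omega$. Markov's inequality for $Y^2$ completes the proof.
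\end{proof}

Algorithm~\ref{alg:main} combines these ingredients. It stores one contraction $\mat T_j$ per mode and never forms the tensor $\X\bigtimes_i\mat T_i$. Eigenvalues beyond the size of a matrix are taken to be zero, and matrices with no rows are allowed.

\begin{algorithm}[ht]
\caption{Structure-preserving Tucker decomposition by balanced shrinking}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE tensor $\X$, rank $r$, accuracy $\varepsilon\in(0,1]$, failure probability $\zeta\in(0,1)$
\ENSURE index sets $S_j$ and factor matrices $\mat A_j$
\STATE $\delta=\varepsilon/10$,\quad $H=\lceil\log_3(1/\delta)\rceil$,\quad $k=\lceil(H+1)r/\delta\rceil$,\quad $m=\lceil400d^2(H+1)k^2/(\delta^2\zeta)\rceil$
\STATE Set $\mat T_j=\mat I$ and $D_j=0$ for all $j$
\FOR{$h=0:H$}
\FOR{$j=1:d$}
\STATE Form $\mat Z\mat\Omega^\top$ with a fresh sketch $\mat\Omega$, where $\mat Z$ is the mode-$j$ unfolding of $\X\bigtimes_i\mat T_i$
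\STATE Compute the eigenpairs $(s_i,v_i)$ of $\widetilde{\mat K}=\mat Z\mat\Omega^\top\mat\Omega\mat Z^\top$, with $s_1\ge s_2\ge\cdots$
\STATE Set $\lambda=s_{k+1}$ if $h=0$, and $\lambda=D_j/k$ otherwise
\STATE Let $\mat F$ have the rows $\sqrt{1-\lambda/s_i}\;v_i^\top$ for all $i$ with $s_i>\lambda$
\STATE Update $\mat T_j\leftarrow\mat F\mat T_j$ and $D_j\leftarrow D_j+\sum_i\min\{s_i,\lambda\}$
\ENDFOR
\STATE Record $D^{(h)}=\sum_jD_j$ and the matrices $\mat T_j$
\ENDFOR
\STATE Restore the matrices $\mat T_j$ of the round $h\ge1$ that minimizes $E_h=\frac32D^{(h)}-\frac12D^{(h-1)}$
\FOR{$j=1:d$}
\STATE Draw $\tau_j$ uniformly from $(0,1)$; let $\mat\Pi_j$ be the spectral projector of $\mat T_j^\top\mat T_j$ for $(\tau_j,1]$
\STATE Draw $\mat B_j=\mathrm{Sample}(\mat\Pi_j,20k)$; let $S_j$ be its support and $\mat A_j=\mat B_j\mat P_{S_j}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Error Analysis}
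\begin{theorem}[Sparse algorithm]\label{thm:alg}
Algorithm~\ref{alg:main} returns a structure-preserving approximation of size $24k=\mathcal O((r/\varepsilon)\log(2/\varepsilon))$. With probability at least $1-\zeta$ over the sketches, the expectation over the remaining random choices satisfies
\[
\E\|\X-\Xh\|^2\le(1+\varepsilon)\,\opt^2 .
\]
\end{theorem}
\begin{proof}
After its first update, $\mat T_j$ has at most $k$ rows, and the number of rows never increases. This gives the size bound. By Lemma~\ref{lem:sketch} with $q=2k$, property~\eqref{eq:pcp} holds in all $d(H+1)$ steps with probability at least $1-\zeta$. We assume from now on that it does.

Consider a step in mode $j$, and put $\mat R=(\mat I-\mat F^\top\mat F)^{1/2}$. The matrix $\mat R\widetilde{\mat K}\mat R$ has eigenvalues $\min\{s_i,\lambda\}$. So its trace $L$ is the amount added to $D_j$.

\emph{Step 1: the total loss.} For a tensor $\ten Y$, define $\mathcal R(\ten Y)=(\ten Y\bigtimes_i\mat T_i)\times_j\mat R$, using the matrices $\mat T_i$ before the step. The step decreases $\|\ten Y\bigtimes_i\mat T_i\|^2$ by exactly $\|\mathcal R(\ten Y)\|^2$. Hence the sum of $\|\mathcal R(\ten Y)\|^2$ over all steps is at most $\|\ten Y\|^2$.

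Let $\mat P$ be the orthogonal projector onto the range of the mode-$j$ unfolding of $\mathcal R(\Xo)$. It has rank at most $r$. The matrix $\mat\Theta=\mat R(\mat I-\mat P)\mat R$ is admissible in~\eqref{eq:pcp}, because $\mat I-\mat\Theta=\mat F^\top\mat F+\mat R\mat P\mat R$ has rank at most $k+r$. Since $\mat R\widetilde{\mat K}\mat R\preceq\lambda\mat I$,
\begin{equation}\label{eq:charge}
L-r\lambda\le\tr\mat\Theta\widetilde{\mat K}\le(1+\delta)\|(\mat I-\mat P)\mat R\mat Z\|^2\le(1+\delta)\|\mathcal R(\X-\Xo)\|^2 .
\end{equation}
In round $0$, each step has $L\ge(k+1)\lambda$. In a round $h\ge1$, the thresholds sum to $D^{(h-1)}/k$. So the sum of $r\lambda$ over all steps is at most $(H+1)(r/k)D^{(H)}\le\delta D^{(H)}$. Summing~\eqref{eq:charge} gives
\begin{equation}\label{eq:DH}
D^{(H)}\le\frac{1+\delta}{1-\delta}\,\opt^2.
\end{equation}

\emph{Step 2: balancing rank against loss.} Let $h$ be the selected round. Let $k_j\le k$ be the number of rows of $\mat T_j$ after that round, and put $\alpha_j=k_j/(4k)$. Let $D_j$ be the value after that round, and let $L_j$ be its increase during the round. The threshold in mode $j$ was $(D_j-L_j)/k$, and $k_j$ eigenvalues exceeded it. Hence $L_j\ge k_j(D_j-L_j)/k$, which gives $\alpha_jD_j\le L_j/2$. Therefore
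\[
\sum_j(1+\alpha_j)D_j\le D^{(h)}+\tfrac12\big(D^{(h)}-D^{(h-1)}\big)=E_h.
\]
The sum $\sum_{i=1}^H2\cdot3^{i-1}E_i=3^HD^{(H)}-D^{(0)}$ telescopes, and its weights add up to $3^H-1$. Since $E_h$ is the smallest of the $E_i$,
\begin{equation}\label{eq:Eh}
\sum_j(1+\alpha_j)D_j\le\frac{D^{(H)}}{1-3^{-H}}\le\frac{D^{(H)}}{1-\delta}.
\end{equation}

\emph{Step 3: the sampling error.} Keep these numbers $\alpha_j$ fixed. At any point of the run, let $\mat M_j=\mat T_j^\top\mat T_j$ and $\mat W_j=\mat M_j+\alpha_j(\mat I-\mat M_j)$, and define
\[
\Psi=\|\X\|^2-2\Big\langle\X,\X\bigtimes_j\mat M_j\Big\rangle+\Big\langle\X,\X\bigtimes_j\mat W_j\Big\rangle.
\]
Initially $\Psi=0$. A step in mode $j$ decreases $\mat M_j$ by $\mat\Delta=\mat T_j^\top\mat R^2\mat T_j\succeq\mat0$, and it decreases $\mat W_j$ by $(1-\alpha_j)\mat\Delta$. Since $\mat W_i\succeq\mat M_i$ for every $i$, the step increases $\Psi$ by at most
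\[
(1+\alpha_j)\Big\langle\X,\X\times_j\mat\Delta\bigtimes_{i\ne j}\mat M_i\Big\rangle=(1+\alpha_j)\|\mat R\mat Z\|^2\le\frac{(1+\alpha_j)L}{1-\delta}.
\]
The last inequality is~\eqref{eq:pcp} with $\mat\Theta=\mat R^2$. So after round $h$ we have $\Psi\le(1-\delta)^{-1}\sum_j(1+\alpha_j)D_j$.

The projector $\mat\Pi_j$ has mean $\mat M_j$ and rank at most $k_j$. By Lemma~\ref{lem:sample}, $\E\mat B_j=\mat M_j$ and $\E\mat B_j^\top\mat B_j\preceq\mat W_j$. The matrices $\mat B_j$ are independent, so expanding the square gives $\E\|\X-\X\bigtimes_j\mat B_j\|^2\le\Psi$. Together with~\eqref{eq:DH} and~\eqref{eq:Eh}, this yields
\[
\E\|\X-\Xh\|^2\le\frac{1+\delta}{(1-\delta)^3}\,\opt^2\le(1+10\delta)\,\opt^2,
\]
where the last inequality holds for $\delta\le1/10$.
\end{proof}

By Theorem~\ref{thm:lower}(i), the factor $1+\varepsilon$ requires $(1+1/\varepsilon-o(1))\,r$ indices as $r\to\infty$, whatever the running time. The size in Theorem~\ref{thm:alg} is therefore optimal up to a factor $\mathcal O(\log(2/\varepsilon))$.

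\subsection{Computational Cost}
We count operations in exact real arithmetic, with the usual costs for dense matrix factorizations. Let $z$ be the number of nonzeros of $\X$, and let $\bar I=\sum_jI_j$. Each nonzero contributes one Kronecker product of columns of the matrices $\mat T_i$. Such a column has at most $k$ nonzero entries, so~\eqref{eq:omega} sketches the product in $\mathcal O(dmk)$ operations. Drawing the sketch and computing the eigenpairs costs $\mathcal O(\bar Im^2)$ per step. The final sampling costs $\mathcal O(\bar Ik^3)$, and one more pass over the nonzeros extracts the core. The total is
\[
\mathcal O\big(d(H+1)(z\,dmk+\bar Im^2)\big)=(z+\bar I)\cdot\mathrm{poly}(d,r,1/\varepsilon,1/\zeta).
\]
The memory used is $\mathcal O(dz)+\bar I\cdot\mathrm{poly}(d,r,1/\varepsilon,1/\zeta)$, and the core has at most $z$ nonzeros. No quantity exponential in $d$ appears.

\subsection{A variant at the threshold}
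The constant $24$ in Theorem~\ref{thm:alg} is a price paid for speed. With a slower method, the threshold of Theorem~\ref{thm:lower} is reached in polynomial time.

\begin{corollary}
For every $c>2$, a randomized algorithm running in time polynomial in $z$, $d$ and $\bar I$ finds a structure-preserving approximation of size at most $cr$ with $\E\|\X-\Xh\|^2\le\frac{2c}{c-2}\,\opt^2$.
\end{corollary}
\begin{proof}
Take $k=\lfloor(cr+1)/2\rfloor$, and run only round $0$ with $\widetilde{\mat K}=\mat Z\mat Z^\top$. Inequality~\eqref{eq:charge} with $\delta=0$ gives $(1-r/(k+1))D^{(0)}\le\opt^2$, so $D^{(0)}\le\frac c{c-2}\opt^2$. Draw the projectors $\mat\Pi_j$ as in Algorithm~\ref{alg:main}. Then
\[
\E\Big\|\X-\X\bigtimes_j\mat\Pi_j\Big\|^2=\|\X\|^2-\Big\|\X\bigtimes_j\mat T_j\Big\|^2=D^{(0)}.
\]
Now apply the random construction of Theorem~\ref{thm:upper}(i), with rank $k$ and $\ell=2k-1\le cr$. It at most doubles the expected squared error.

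Every Gram matrix needed comes from a tensor $\X\bigtimes_{i\ne j}\mat G_i$ with known matrices $\mat G_i$. Its mode-$j$ Gram matrix is a sum over pairs of nonzeros, in which the pair $(\iota,\iota')$ adds $x_\iota x_{\iota'}\prod_{i\ne j}(\mat G_i^\top\mat G_i)_{\iota_i\iota'_i}$ to the entry $(\iota_j,\iota'_j)$. The pair $(J,S)$ in~\eqref{eq:B} is drawn by the standard polynomial-time sampler for fixed-size determinantal processes~\cite{KT}. Finally, $\gamma$ is given by~\eqref{eq:gamma}, and $\beta$ is then determined by $\mat P_S^\top\overline{\mat B}=\mat P_S^\top$.
\end{proof}

\section{Conclusion}
The cost of requiring a Tucker core to be a subtensor is governed by $\alpha=r/(\ell-r+1)$. For $\alpha\le1$, the squared error grows by a factor of at most $1+\alpha$, for any number of modes. When $\alpha$ stays above one and the rank is large, no method avoids a loss exponential in $d$. For tensors of high order, oversampling should therefore be proportional to the rank.

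Some questions remain open. We have found $\kappa_d(r,\ell)$ exactly only in the limit of large rank, and we do not know whether the logarithm in Theorem~\ref{thm:alg} is needed. The algorithms of Section~\ref{sec:alg} may return multilinear ranks larger than $r$. The polynomial factors in their cost are large, and we have not tested them numerically.

\end{document}
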